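\documentclass[11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Limits of interference alignment for the\\ multipath MIMO interference channel}
\author{Claude}
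\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $K$-user interference channel with $M$ antennas at each node and $L$ generic multipath taps on each link. We prove that vector space interference alignment achieves at most $C(M\sqrt K+\sqrt{\log L})$ total degrees of freedom, where $C$ is an absolute constant. The bound allows any number of subcarriers, time slots and data streams, and it also holds for channels spread in both delay and Doppler. For the multipath channel it is tight up to a constant factor whenever $KM^2\le \log L\le K^2M^2$.

It follows that, in large networks, the number of taps needed to reach a fixed fraction of the $KM/2$ degrees of freedom of Cadambe and Jafar is $\exp(\Theta(K^2M^2))$. Neither longer blocks nor more antennas can take the place of these taps.

The proof degenerates a multipath channel to a block fading channel by means of a Hankel matrix of low rank. It then applies a spectral bound to a large family of mutually separated quantum expanders.
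\end{abstract}

\section{Introduction}
\label{sec:introduction}

Wireless links that share spectrum interfere with each other, and the usual remedy of taking turns leaves each of $K$ users with a fraction $1/K$ of the resource. Interference alignment \cite{MMK08,JS08} tries to do better by making the unwanted signals overlap at each receiver. The question of how much better has two very different answers. Suppose that every node has $M$ antennas, so that taking turns yields $M$ degrees of freedom in total. If the channel offers an unlimited supply of independent realizations, then linear precoding achieves $KM/2$, as shown by Cadambe and Jafar \cite{CJ08}. If the channel is constant and precoding is confined to one time slot, then no more than $2KM/(K+1)$ is possible, as shown by Bresler, Cartwright and Tse \cite{BCT14} and by Razaviyayn, Lyubeznik and Luo \cite{RLL12}.

A real system is in neither situation. It can precode over a great many subcarriers and time slots, but the channel responses on all of them are determined by a limited number of taps. The value of such finite diversity is the question that motivates \cite{BCT14}, and Sun and Luo \cite{SL15} pose it for general channels with finitely many parameters. It is understood for three single-antenna users with independent realizations \cite{BT09}. For more users, the known converses either allow only one data stream per user \cite{SL15}, or treat independent realizations and stay within a few percent of $K/2$ \cite{LO16}. To our knowledge, they leave open whether a fixed number of taps, used over long enough blocks, can support degrees of freedom that grow linearly in $K$.

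In this paper we show that it cannot, and we determine the order of the exponent of the number of taps that is required. With $L$ taps, every vector space strategy has $O(M\sqrt K+\sqrt{\log L})$ degrees of freedom, whatever the block length. The term $\sqrt{\log L}$ is what the scheme of \cite{CJ08} achieves. The two terms appear as a sum, so a large gain from the taps is not multiplied by the number of antennas.

Counting equations and unknowns, which is the method of \cite{YGJK10,BCT14,RLL12}, does not give such a bound. The channel has a fixed number of parameters while the precoders have arbitrarily many, and the scheme of \cite{CJ08} itself solves a heavily overdetermined system. We use a different consequence of genericity. If alignment is feasible for generic taps, then we may let the taps approach any limit that we like, and a suitably normalized solution has a limit too. We let the taps decay at very different rates, which turns the multipath channel into a block fading channel in at most twice as many dimensions. We then choose the values of this channel so that an eigenvalue estimate bounds the size of the limiting solution.

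The channel model is set up in Section~\ref{sec:model}. Section~\ref{sec:results} states the results and compares them with earlier work. The converse is proved in Section~\ref{sec:necessary}, apart from one estimate that is left to the appendix, and the matching constructions are in Section~\ref{sec:sufficient}. Section~\ref{sec:conclusion} lists what remains open.

\section{The multipath MIMO interference channel}
\label{sec:model}

There are $K\ge2$ transmitters and $K$ receivers, each with $M$ antennas, and receiver $i$ is interested only in transmitter $i$. Over a block of $n$ channel uses, it observes
\begin{equation*}
y_i=\sum_{j=1}^K \bH_{ij}x_j+z_i ,
\end{equation*}
where $x_j,y_i\in\C^M\otimes\C^n$ and $z_i$ is white Gaussian noise. A \emph{channel model} is a family $\ZZ=(Z_a)_{a\in\LL}$ of $n\times n$ complex matrices, indexed by a set $\LL$ of size $L$. The channel matrices are
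\begin{equation}\label{e:model}
\bH_{ij}=\sum_{a\in\LL}H_{ij}(a)\otimes Z_a ,
\end{equation}
where the coefficients $H_{ij}(a)\in\C^{M\times M}$ are generic and known to all nodes. For $M=1$ this is a channel of diversity order at most $L$ in the sense of \cite{SL15}. Our main interest is in the following class.

\begin{definition}\label{d:tap}
A \emph{tap model of dimension $r$} has as its index set a box
$\LL=\prod_{s=1}^r\{0,\dots,L_s-1\}$, and
\begin{equation*}
Z_a=S_1^{a_1}\cdots S_r^{a_r},
\end{equation*}
where $S_1,\dots,S_r$ are any $n\times n$ matrices that commute up to non-zero scalars.
\end{definition}

In a tap model $Z_a$ makes sense for all $a\in\N^r$, and
\begin{equation}\label{e:cocycle}
Z_aZ_b=c(a,b)\,Z_{a+b}\quad\text{with } c(a,b)\ne0 .
\end{equation}

The \emph{multipath channel} with $L$ taps is the case $r=1$ in which $S_1$ is a delay. For OFDM with $n$ subcarriers, $S_1$ is the cyclic shift. Without a cyclic prefix it is the nilpotent shift, and precoding across $T$ OFDM symbols replaces $S_1$ by $S_1\otimes I_T$. Taking $L=1$ gives a constant MIMO channel with $n$ symbol extensions. The \emph{doubly selective channel} is the case $r=2$ in which $S_1$ is a delay and $S_2=\diag(1,q,\dots,q^{n-1})$, with $q=e^{2\pi\sqrt{-1}/n}$, is a Doppler shift. Another example of \eqref{e:model} is \emph{block fading}, in which the $Z_a$ are coordinate projections that sum to the identity.

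A \emph{vector space strategy} with $d_i\ge0$ streams for user $i$ consists of precoders $U_i$ and receive filters $V_i$, both of size $Mn\times d_i$, such that
\begin{align}
V_i^\dagger\bH_{ij}U_j&=0\qquad\text{for all } i\ne j,\label{e:align}\\
\det\big(V_i^\dagger\bH_{ii}U_i\big)&\ne0\qquad\text{for all } i.\label{e:decode}
\end{align}
We write $d=d_1+\dots+d_K$. The strategy achieves a sum rate of $(d/n)\log P+O(1)$ at power $P$, that is, $d/n$ degrees of freedom. Because the direct channels have the same structure as the cross channels, condition \eqref{e:decode} is a real constraint.

Fix $(d_1,\dots,d_K)$. The conditions are algebraic in the coefficients, the $U_i$ and the conjugates of the $V_i$. By Chevalley's theorem \cite[Ex.~II.3.19]{Hartshorne}, the set of coefficients for which a strategy exists is therefore constructible. So it either contains a non-empty Zariski open set, in which case we call $(d_1,\dots,d_K)$ \emph{feasible}, or it lies in a hypersurface. We define $\dof(\ZZ)$ to be the largest value of $d/n$ over feasible tuples. If the coefficients have a joint density, then with probability one the best strategy achieves exactly $\dof(\ZZ)$, and this holds for all block lengths at once. Finally, $\dof(K,M,L)$ denotes the supremum over $n$ of $\dof(\ZZ)$ for the OFDM channel with $L$ taps.

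Throughout, logarithms are natural, and $C$ and $c$ are positive absolute constants whose values may change from line to line. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\langle X,Y\rangle=\tr X^\dagger Y$.

\section{Main results}
\label{sec:results}

Our main result is a converse in which the block length does not appear.

\begin{theorem}\label{t:main}
For every tap model $\ZZ$ of dimension $r$ with $L$ taps,
\begin{equation*}
\dof(\ZZ)\le 2^r\,C\,\big(M\sqrt K+\sqrt{\log L}\big).
\end{equation*}
\end{theorem}

The theorem also covers nodes with fewer than $M$ antennas, since their precoders and filters can be padded with zeros. With $2L$ in place of $L$, it covers the asymmetric complex signaling of \cite{CJW10} as well (Remark~\ref{r:acs}).

In the other direction, we can treat each antenna as a separate user and run the scheme of Cadambe and Jafar \cite{CJ08} on groups of subcarriers. It was observed by \"Ozg\"ur and Tse \cite{OT09} that $2^{O(k^2)}$ channel realizations suffice for $k$ users. The following statement is thus not new in substance, but we need it in this form.

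\begin{theorem}\label{t:achievable}
Let $k$ and $\mu$ be integers with $2\le k\le KM$ and $\mu\ge1$. If $L\ge(e(\mu+2))^{k^2}$, then
\begin{equation*}
\dof(K,M,L)\ge\frac{\mu}{2\mu+1}\,k .
\end{equation*}
\end{theorem}

One user alone achieves $M$ degrees of freedom, and no strategy exceeds $KM$. Taking $\mu=1$, we obtain the following.

\begin{corollary}\label{c:order}
For all $K$, $M$ and $L$,
\begin{align*}
\dof(K,M,L)&\ge c\,\min\big\{KM,\;M+\sqrt{\log L}\big\},\\
\dof(K,M,L)&\le C\min\big\{KM,\;M\sqrt K+\sqrt{\log L}\big\}.
\end{align*}
In particular, if $\log L\ge KM^2$, then
\begin{equation*}
\dof(K,M,L)=\Theta\big(\min\{KM,\sqrt{\log L}\}\big).
\end{equation*}
\end{corollary}

Solving for $L$ gives the price of linear scaling.

\begin{corollary}\label{c:threshold}
Let $0<\delta<1/2$ and $K\ge C/\delta^2$, and let $L^*$ be the least number of taps for which $\dof(K,M,L)\ge\delta KM$. Then for every $M$,
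\begin{equation*}
c\,\delta^2K^2M^2\le\log L^*\le C_\delta\,K^2M^2 ,
\end{equation*}
where $C_\delta$ depends only on $\delta$.
\end{corollary}

Corollary~\ref{c:order} has a simple engineering reading. One might hope that antennas and taps are interchangeable, since each link has $M^2L$ parameters, or that the antennas multiply whatever gain the taps provide, as they do when $L$ is unlimited. Both hopes fail. Once the degrees of freedom exceed a constant times $M\sqrt K$, they are of order at most $\sqrt{\log L}$, and this does not involve $M$. In that regime, joint processing across antennas gains at most a constant factor over treating the antennas as unrelated users.

The same argument applies to an arbitrary channel model, with the factor $2^r$ replaced by a sum of ranks.

\begin{theorem}\label{t:general}
For every channel model $\ZZ$ with $L$ matrices,
\begin{equation*}
\dof(\ZZ)\le C\big(M\sqrt K+\sqrt{\log L}\big)\cdot\frac1n\sum_{a\in\LL}\rank Z_a .
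\end{equation*}
\end{theorem}

The last factor is $1$ for block fading and is never more than $L$. Hence, for any model at all with a bounded number of parameters per link, the degrees of freedom per user tend to zero as $K$ grows. For the multipath channel with $n\ge L$ the last factor is of order $L$, and the content of Theorem~\ref{t:main} is that it can be replaced by $2$. This uses the fact that the taps fill a box, and it is false for general sets of delays:

\begin{proposition}\label{p:sparse}
For all $K$, $M$ and $\delta<1/2$, there is a set $\LL\subset\N$ of $K^2M^2$ delays such that the OFDM channel with generic taps at these delays has at least $\delta KM$ degrees of freedom for all large $n$.
\end{proposition}

The closest earlier converses are those of Li and \"Ozg\"ur \cite{LO16} and of Sun and Luo \cite{SL15}. Li and \"Ozg\"ur consider $K\ge4$ single-antenna users with equal numbers of streams and block fading with $L$ states. They prove the bound $\frac K2\big(1-\frac1{20\sqrt L}\big)$, together with a refinement of the gap to $K/2$, and they ask whether exponential diversity is really necessary. Their bounds are informative near $K/2$ and for small $K$, where ours are not. Sun and Luo allow arbitrary channel models, including the multipath channel, but only one stream per user. For single antennas they obtain the bound $\sqrt{5K/4}$. Theorem~\ref{t:general} shows that, for fixed $L$, the order $\sqrt K$ persists with any number of streams.

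For multipath channels, Grokop, Tse and Yates \cite{GTY11} achieve nearly linear scaling when each link has a few paths with its own delays and the bandwidth is $K^{O(K^2)}$. Proposition~\ref{p:sparse} is in the same spirit. They also prove that large bandwidth is needed by two particular families of schemes, whereas Theorem~\ref{t:main} applies to all vector space strategies. Some restriction on the strategies is unavoidable, because alignment on the signal scale achieves $K/2$ degrees of freedom even on constant channels \cite{MGMK14}.

Our proof borrows several ideas. Normalizing a solution by minimizing a norm over a group orbit goes back to Kempf and Ness \cite{KN79}, and is known in a closely related form as operator scaling \cite{Gur04}. Lubotzky and Zelmanov \cite{LZ08} used a spectral gap to show that subspaces must expand, and Proposition~\ref{p:spectral} below is a matrix form of Hoffman's bound on independent sets \cite{Hae95}. The exponent $M^2$ comes from a phenomenon found by Pisier \cite{Pis14}, building on Hastings \cite{Has07}: among $N$-tuples of $M\times M$ unitary matrices there are $\exp(\beta NM^2)$ mutually separated quantum expanders. We need a version for $K\times K$ block matrices with the correct dependence on the separation. We prove it with the method of light and heavy pairs of Kahn and Szemer\'edi \cite{FKS89}; see also \cite{FO05}. We have not seen the degeneration in Proposition~\ref{p:limit} elsewhere.

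Finally, we do not determine the order of $\dof(K,M,L)$ when $\log L$ is much smaller than $KM^2$. There the two bounds in Corollary~\ref{c:order} can differ by a factor of order $\sqrt K$.

\section{Necessary conditions}
\label{sec:necessary}

This section proves Theorems~\ref{t:main} and~\ref{t:general}. We first pass from a strategy for generic coefficients to a limiting object, which lives on a block fading channel of our choice. We then bound the size of this object in terms of some operator norms, and finally we choose the channel so that these norms are small.

Let $\MM$ be the space of $KM\times KM$ matrices $A$, divided into $M\times M$ blocks $A_{ij}$, whose diagonal blocks are zero. A \emph{test channel} is a family $A(a)\in\MM$ indexed by $a\in\LL$. Given integers $T_a\ge0$, we put
\begin{equation*}
E=\bigoplus_{a\in\LL}\C^M\otimes\C^{T_a},\qquad
\bA_{ij}=\bigoplus_{a\in\LL}A_{ij}(a)\otimes I_{T_a}.
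\end{equation*}
For an operator $P$ on $E$, let $\pi_a(P)$ be the $T_a\times T_a$ matrix obtained by taking the $a$th diagonal block of $P$ and tracing out the factor $\C^M$.

\begin{definition}\label{d:balanced}
A \emph{balanced configuration} for a test channel consists of integers $T_a$ and, for each $i$, matrices $U_i$ and $V_i$ each having $d_i$ orthonormal columns in $E$, such that $V_i^\dagger\bA_{ij}U_j=0$ for $i\ne j$ and
\begin{equation}\label{e:balance}
\sum_j\pi_a(U_jU_j^\dagger)=\sum_i\pi_a(V_iV_i^\dagger)\quad\text{for all } a\in\LL .
\end{equation}
Its \emph{length} is $T=\sum_aT_a$.
\end{definition}

Condition \eqref{e:balance} says that the transmitters and the receivers, taken together, use each time slot to the same extent. It is what survives of the decoding condition \eqref{e:decode} in a limit.

\subsection{From taps to block fading}

\begin{proposition}\label{p:limit}
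Suppose that $(d_1,\dots,d_K)$ is feasible for $\ZZ$ and that $d>0$. Then every test channel has a balanced configuration with these $d_i$ and with $T\le\sum_a\rank Z_a$. If $\ZZ$ is a tap model of dimension $r$, there is one with $T\le2^rn$.
\end{proposition}

\begin{IEEEproof}
For a tap model let $w_a=|a|^2$, the squared Euclidean length of $a$. For any other model let $w_a=0$.

\emph{Step 1: a sequence of strategies.} The coefficients for which a strategy exists contain a non-empty Zariski open set, so they are dense in the Euclidean topology. For each $0<\eps<1$ we can therefore choose $KM\times KM$ matrices $A^\eps(a)$ with $\|A^\eps(a)-A(a)\|\le\eps$ such that the coefficients
\begin{equation*}
H_{ij}(a)=\eps^{w_a}A^\eps_{ij}(a),\qquad 1\le i,j\le K,
\end{equation*}
admit a strategy $(U_i,V_i)$. Split $U_j$ by antennas into blocks $U_{j\beta}$ of size $n\times d_j$, for $1\le\beta\le M$. Let $\hat U$ be the $n\times Md$ matrix formed by placing all of the $U_{j\beta}$ side by side, and define $\hat V$ in the same way. Put
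\begin{equation*}
W^\eps_a=\eps^{w_a}\,\hat V^\dagger Z_a\hat U .
\end{equation*}
This is an $Md\times Md$ matrix with blocks of size $d_i\times d_j$, indexed by pairs $(i\alpha,j\beta)$. For any family $W=(W_a)$ of such matrices and any family $B=(B(a))$ of $KM\times KM$ matrices, let
\begin{equation*}
\Lambda_{ij}(B,W)=\sum_{a,\alpha,\beta}B_{ij}(a)_{\alpha\beta}\,(W_a)_{i\alpha,j\beta}.
\end{equation*}
Then $V_i^\dagger\bH_{ij}U_j=\Lambda_{ij}(A^\eps,W^\eps)$.

\emph{Step 2: normalization.} Let $\GG$ be the group of tuples $g=(g_1,\dots,g_K,g'_1,\dots,g'_K)$, with $g_i,g_i'\in GL_{d_i}(\C)$, such that $\prod_i|\det g_i\det g'_i|=1$. Replacing each $U_j$ by $U_jg_j$ and each $V_i$ by $V_ig'_i$ gives another strategy. It changes $W=W^\eps$ to the family $g\cdot W$ with blocks $g_i'^\dagger(W_a)_{i\alpha,j\beta}\,g_j$. Let
\begin{equation*}
N(W)=\sum_a\|W_a\|_* .
\end{equation*}
The continuous function $W\mapsto\prod_i|\det\Lambda_{ii}(A^\eps,W)|$ is invariant under $\GG$. It vanishes at $W=0$, and by \eqref{e:decode} it does not vanish at $W^\eps$. Hence the infimum of $N$ over the orbit of $W^\eps$ is positive. We move to a point of the orbit at which $N$ is within a factor $1+\eps$ of this infimum, and then multiply all of the $U_j$ by a common scalar. After these changes,
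\begin{equation*}
N(W^\eps)=d,\qquad N(g\cdot W^\eps)\ge\frac d{1+\eps}\quad\text{for all } g\in\GG .
\end{equation*}
Along some sequence $\eps\to0$, the bounded family $W^\eps$ converges to a family $W$. The limit satisfies $\Lambda_{ij}(A,W)=0$ for $i\ne j$, and
\begin{equation}\label{e:minimal}
N(g\cdot W)\ge N(W)=d\quad\text{for all } g\in\GG .
\end{equation}
We set $T_a=\rank W_a$. Rank cannot increase in a limit, so $T_a\le\rank Z_a$.

\emph{Step 3: the length for a tap model.} Fix one of the $2^r$ classes of $\LL$ modulo $2$. If $a$ and $b$ lie in this class, then their midpoint lies in the box $\LL$, and it equals $\lceil a/2\rceil+\lfloor b/2\rfloor$, where we round each coordinate. Consider the block matrix, with rows and columns indexed by the class, whose $(a,b)$ block is
\begin{equation*}
\Big(\eps^{|a|^2/2}\,\hat V^\dagger Z_{\lceil a/2\rceil}\Big)\Big(\eps^{|b|^2/2}\,Z_{\lfloor b/2\rfloor}\hat U\Big).
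\end{equation*}
This matrix factors through $\C^n$, so its rank is at most $n$. By \eqref{e:cocycle} and the parallelogram law, its $(a,b)$ block equals
\begin{equation*}
c\big(\lceil a/2\rceil,\lfloor b/2\rfloor\big)\;\eps^{|a-b|^2/4}\;W^\eps_{(a+b)/2}.
\end{equation*}
The matrices $W^\eps_{(a+b)/2}$ are bounded, so the blocks with $a\ne b$ tend to zero. The limit is block diagonal, and its diagonal blocks are non-zero multiples of the $W_a$. Thus the sum of $T_a$ over the class is at most $n$, and $T\le2^rn$.

\emph{Step 4: the configuration.} Let $\Delta_a$ be the diagonal matrix of non-zero singular values of $W_a$. By the singular value decomposition, there are $T_a\times Md$ matrices $X_a$ and $Y_a$ with
\begin{equation*}
W_a=Y_a^\dagger X_a,\qquad X_aX_a^\dagger=Y_aY_a^\dagger=\Delta_a .
\end{equation*}
Write $X_{a,j\beta}$ for the column blocks of $X_a$. We now redefine $U_j$ to be the matrix, with $d_j$ columns in $E$, obtained by stacking the $X_{a,j\beta}$ over all $a$ and $\beta$. We build $V_i$ from the $Y_a$ in the same way. Then $V_i^\dagger\bA_{ij}U_j=\Lambda_{ij}(A,W)=0$ for $i\ne j$, and both sides of \eqref{e:balance} equal $\Delta_a$.

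It remains to check that the columns are orthonormal. Let $\Gamma$ be the block diagonal matrix with blocks $U_j^\dagger U_j$ and $V_i^\dagger V_i$. It has size $2d$, and its trace is $2\sum_a\tr\Delta_a=2d$. Regard $g\in\GG$ as a block diagonal matrix of the same shape. The inequality $2\|Y^\dagger X\|_*\le\|X\|_F^2+\|Y\|_F^2$ and \eqref{e:minimal} give
\begin{equation*}
\tr(g^\dagger\Gamma g)\ge2N(g\cdot W)\ge2d=\tr\Gamma .
\end{equation*}
Take $g=e^{-t(\Gamma-I)}$, which lies in $\GG$ because $\Gamma-I$ has trace zero. The derivative of the left-hand side at $t=0$ is $-2\|\Gamma-I\|_F^2$, and it must vanish. Hence $\Gamma=I$.
\end{IEEEproof}

\subsection{A spectral bound}

Let $\DD$ be the space of block diagonal matrices $Y=\diag(Y_1,\dots,Y_K)$ with $M\times M$ blocks, equipped with the Frobenius norm. For $A,B\in\MM$, define linear operators $G_{A,B}$ and $\bar G$ on $\DD$ by
\begin{align*}
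(G_{A,B}Y)_i&=\sum_{j\ne i}A_{ij}Y_jB_{ij}^\dagger ,\\
(\bar GY)_i&=\frac1M\sum_{j\ne i}(\tr Y_j)\,I_M .
\end{align*}
We say that a test channel is \emph{$\lambda$-separated} if, for all $a\ne b$ in $\LL$,
\begin{equation*}
\|G_{A(a),A(b)}\|\le\lambda ,
\end{equation*}
and for all $a$,
\begin{equation*}
\|G_{A(a),A(a)}-\bar G\|\le\lambda .
\end{equation*}
The second condition says that each $A(a)$ is a quantum expander, and the first says that different ones are nearly uncorrelated.

\begin{proposition}\label{p:spectral}
A balanced configuration for a $\lambda$-separated test channel satisfies $d\le(\lambda+1)MT$.
\end{proposition}

\begin{IEEEproof}
We may assume $d>0$. Let $P_j=U_jU_j^\dagger$ and $Q_i=V_iV_i^\dagger$. These are orthogonal projections, so $\sum_j\|P_j\|_F^2=\sum_i\|Q_i\|_F^2=d$. The space $E$ is a direct sum of $T$ copies of $\C^M$. We index them by $s$, and we write $A(s)$ for the matrix $A(a)$ that acts on copy $s$. We write $s\sim t$ if the copies $s$ and $t$ belong to the same $a$. Let $P_j(s,t)$ be the corresponding $M\times M$ block of $P_j$, and put
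\begin{equation*}
P(s,t)=\diag\big(P_1(s,t),\dots,P_K(s,t)\big)\in\DD .
\end{equation*}
Define $Q(s,t)$ likewise. Since $V_i^\dagger\bA_{ij}U_j=0$,
\begin{align*}
0&=\sum_{i\ne j}\tr\big(Q_i\bA_{ij}P_j\bA_{ij}^\dagger\big)\\
&=\sum_{s,t}\big\langle Q(s,t),\,G_{A(s),A(t)}P(s,t)\big\rangle .
\end{align*}
Replace $G_{A(s),A(t)}$ by $\bar G$ when $s\sim t$, and by zero otherwise. By separation and the Cauchy--Schwarz inequality, this changes the sum by at most $\lambda d$. Hence
\begin{equation*}
\bigg|\frac1M\sum_{s\sim t}\sum_{i\ne j}\overline{\tr Q_i(s,t)}\,\tr P_j(s,t)\bigg|\le\lambda d .
\end{equation*}
Because $|\tr Y|^2\le M\|Y\|_F^2$ for an $M\times M$ matrix $Y$, including the terms with $i=j$ changes this expression by at most $d$. Let $\Delta_a$ be the common value of the two sides of \eqref{e:balance}. Its entries are $\sum_j\tr P_j(s,t)=\sum_i\tr Q_i(s,t)$, and so
\begin{equation*}
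\frac1M\sum_a\|\Delta_a\|_F^2\le(\lambda+1)d .
\end{equation*}
The matrices $\Delta_a$ have $T$ diagonal entries in all, and these sum to $d$. Therefore $\sum_a\|\Delta_a\|_F^2\ge d^2/T$, which proves the proposition.
\end{IEEEproof}

\subsection{Separated test channels}

\begin{proposition}\label{p:separated}
For all $K$, $M$ and $L$ there is a $\lambda$-separated test channel with
\begin{equation*}
\lambda=C\Big(\sqrt K+\frac{\sqrt{\log L}}{M}\Big).
\end{equation*}
\end{proposition}

The matrices will be random. Call $A\in\MM$ \emph{Gaussian} if the entries of its off-diagonal blocks are independent $\mathcal{CN}(0,1/M)$. We use two standard facts. First, for any fixed non-zero matrix $F$,
\begin{equation}\label{e:tail}
\PP\big(|\langle F,A\rangle|^2>u\big)\le\exp\big(-Mu/\|F\|_F^2\big).
\end{equation}
Second, by comparing volumes, the unit ball of a complex normed space of dimension $m$ contains a $\frac16$-net of size at most $13^{2m}\le e^{6m}$. If a form is real-linear in each of two or three arguments, then its supremum in modulus over the unit balls is at most twice its maximum over such nets.

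Applying Gaussian concentration directly to $\|G_{A,B}\|$ would give only $\sqrt{(\log L)/M}$ in place of $\sqrt{\log L}/M$. The loss comes from test matrices $Y\in\DD$ of low rank. We remove it by controlling their contribution for each of $A$ and $B$ separately, so that no union bound over pairs is spent on it. The next lemma is the tool for this. Call an orthonormal family in $\C^{KM}$ \emph{adapted} if each of its vectors is supported on one of the $K$ blocks. Put
\begin{equation*}
\tau=\frac1{M\sqrt K},\qquad\psi(u)=\min\{u,\;u^2/\tau\}.
\end{equation*}

\begin{lemma}\label{l:weights}
There is a continuous function $\kappa\colon\MM\to[0,\infty)$, with $\E\,\kappa(A)\le C$ for Gaussian $A$, that has the following property. For every $A\in\MM$, all adapted orthonormal bases $(x_k)$ and $(y_l)$, and all non-negative sequences with $\sum_k\sigma_k^2\le1$ and $\sum_l\sigma_l'^2\le1$,
\begin{equation*}
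\sum_{k,l}\psi(\sigma_k\sigma'_l)\,|x_k^\dagger Ay_l|^2\le C\,\kappa(A)\sqrt K .
\end{equation*}
\end{lemma}

We postpone the proof to the appendix.

\begin{IEEEproof}[Proof of Proposition~\ref{p:separated}]
Fix $A\in\MM$ and let $B$ be Gaussian. We claim that
\begin{equation}\label{e:pair}
\|G_{A,B}\|\le C\sqrt{\kappa(A)}\,\Big(\sqrt{\kappa(B)K}+\frac{\sqrt\xi}M\Big),
\end{equation}
where $\xi=\xi(A,B)\ge0$ satisfies
\begin{equation}\label{e:xi}
\PP_B\big(\xi>12KM^2+u\big)\le e^{-u}\quad\text{for all } u\ge0 .
\end{equation}
If $\kappa(A)=0$ then $A=0$ by Lemma~\ref{l:weights}, so we may assume $\kappa(A)>0$. The space $\DD$ has dimension $KM^2$. It thus suffices to bound $\langle X,G_{A,B}Y\rangle=\tr(X^\dagger AYB^\dagger)$ for at most $e^{12KM^2}$ pairs $X,Y$ from a net in its unit ball. For each pair, fix singular value decompositions
\begin{equation*}
X=\sum_k\sigma_k\,x_k\tilde x_k^\dagger,\qquad Y=\sum_l\sigma'_l\,y_l\tilde y_l^\dagger
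\end{equation*}
in adapted bases, which is possible because $X$ and $Y$ are block diagonal. Then
\begin{equation*}
\tr(X^\dagger AYB^\dagger)=\sum_{k,l}\sigma_k\sigma'_l\,(x_k^\dagger Ay_l)\,\overline{(\tilde x_k^\dagger B\tilde y_l)} .
\end{equation*}
Call $(k,l)$ \emph{heavy} if $\sigma_k\sigma'_l>\tau$ and \emph{light} otherwise. For heavy pairs $\sigma_k\sigma'_l=\psi(\sigma_k\sigma'_l)$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:weights}, they contribute at most $C\sqrt{\kappa(A)\kappa(B)K}$ in modulus. The light pairs contribute $\overline{\langle F,B\rangle}$, where $F$ does not depend on $B$ and
\begin{equation*}
\|F\|_F^2=\sum_{\text{light}}\sigma_k^2\sigma_l'^2|x_k^\dagger Ay_l|^2\le\tau\,C\kappa(A)\sqrt K=\frac{C\kappa(A)}M .
\end{equation*}
With this value of $C$, let $\xi$ be the maximum over the net of $M^2|\langle F,B\rangle|^2/(C\kappa(A))$. Then \eqref{e:pair} holds, and \eqref{e:xi} follows from \eqref{e:tail} and a union bound.

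Now let $A$ and $B$ be independent and Gaussian. Taking expectations in \eqref{e:pair} gives $\E\|G_{A,B}\|\le C\sqrt K$. The matrices $A_\pm=(A\pm B)/\sqrt2$ are again independent and Gaussian, and
\begin{equation*}
G_{A,A}-G_{B,B}=G_{A_+,A_-}+G_{A_-,A_+}.
\end{equation*}
Since $\E\,G_{B,B}=\bar G$, Jensen's inequality gives
\begin{equation*}
\E\|G_{A,A}-\bar G\|\le2\,\E\|G_{A,B}\|\le C\sqrt K .
\end{equation*}
By Markov's inequality, for a large enough $C$ the event
\begin{equation*}
\kappa(A)\le C\quad\text{and}\quad\|G_{A,A}-\bar G\|\le C\sqrt K
\end{equation*}
has probability at least $1/2$.

Draw the $A(a)$ independently from the Gaussian distribution conditioned on this event. Conditioning at most doubles probabilities. So by \eqref{e:xi}, for each ordered pair $a\ne b$, the inequality
\begin{equation*}
\xi\big(A(a),A(b)\big)\le12KM^2+\log(2L^2)
\end{equation*}
fails with probability at most $1/L^2$. There are fewer than $L^2$ pairs, so with positive probability it holds for all of them. In that case \eqref{e:pair} gives $\|G_{A(a),A(b)}\|\le C(\sqrt K+\sqrt{\log L}/M)$ for all $a\ne b$.
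\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorems~\ref{t:main} and~\ref{t:general}]
Let $(d_1,\dots,d_K)$ be feasible, with $d>0$. Take the test channel from Proposition~\ref{p:separated} and a balanced configuration for it from Proposition~\ref{p:limit}. By Proposition~\ref{p:spectral},
\begin{equation*}
\frac dn\le(\lambda+1)M\,\frac Tn\le C\big(M\sqrt K+\sqrt{\log L}\big)\frac Tn .
\end{equation*}
The two bounds on $T$ in Proposition~\ref{p:limit} give the two theorems.
\end{IEEEproof}

\begin{remark}\label{r:acs}
Asymmetric complex signaling allows precoders and filters that are only real-linear, and $d$ real streams then give $d/2n$ degrees of freedom. Over $\C$, the real form of $\bH_{ij}$ is conjugate to $\bH_{ij}\oplus\overline{\bH}_{ij}$ by a fixed matrix. A real strategy is therefore a strategy for the model with the $2L$ matrices $Z_a\oplus0$ and $0\oplus\overline Z_a$, at the coefficients $(H,\overline H)$. If $H$ ranges over a set of positive measure, these points are Zariski dense, so the stream numbers are feasible for the doubled model. Use the weights $|a|^2$ on both halves of that model. Step~3 above applies to each half and gives $T\le2^r\cdot2n$. Thus Theorem~\ref{t:main} holds for such strategies, with $2L$ in place of $L$.
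\end{remark}

\section{Sufficient conditions}
\label{sec:sufficient}

Both results of this section use the monomial precoders of \cite{CJ08}. Pair each transmit antenna with the corresponding antenna of the intended receiver, keep $k$ of these $KM$ pairs, and regard them as single-antenna users. On each subcarrier they see a $k\times k$ matrix of gains $(h_{pq})$, of which $N=k(k-1)$ are cross gains. Let $m=\mu N$. The numbers of monomials of degrees $m$ and $m+1$ in the cross gains are
\begin{equation*}
u=\binom{m+N-1}{N-1},\qquad w=\binom{m+N}{N-1}.
\end{equation*}
We have $w/u=(m+N)/(m+1)\le1+1/\mu$. Moreover, $L_0=u+w$ is at most the number of monomials of degree at most $m+1$, so
\begin{equation}\label{e:L0}
L_0\le\binom{m+N+1}N\le\big(e(\mu+2)\big)^{N}.
\end{equation}

Fix a group of $L_0$ subcarriers. Every user precodes with the $u$ monomials of degree $m$, evaluated on these subcarriers. The interference at each receiver then lies in the span of the $w$ monomials of degree $m+1$. The desired signal at receiver $p$ is spanned by $h_{pp}$ times the monomials of degree $m$. Together these are $L_0$ distinct monomials of degree $m+1$ in the $k^2$ gains. Let $\Phi_p$ be the $L_0\times L_0$ matrix of their values on the group, and call the group \emph{good} if every $\Phi_p$ is invertible.

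On a good group, each receiver has a filter that removes all of the interference and inverts the desired signal. Collecting the antennas of each original user gives a strategy satisfying \eqref{e:align} and \eqref{e:decode}, and its number of streams per subcarrier is
\begin{equation}\label{e:rate}
\frac{ku}{u+w}\ge\frac{\mu}{2\mu+1}\,k .
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{t:achievable}]
By \eqref{e:L0} we have $L_0\le L$. The gains on any $L_0$ distinct subcarriers are then a surjective linear function of the taps, because a Vandermonde matrix has full rank. So these gains are generic. As a polynomial in them, $\det\Phi_p$ is non-zero, since different permutations contribute different monomials to it. Hence every group is good for generic taps. Take $n$ to be a multiple of $L_0$, partition the subcarriers into groups, and apply \eqref{e:rate}. As $n$ can be arbitrarily large, the cost of the cyclic prefix is negligible.
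\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{p:sparse}]
Let $k=KM$, and choose $\mu$ with $\mu/(2\mu+1)>\delta$. Take the delays $(m+2)^l$ for $0\le l<k^2$. On the subcarrier given by an $n$th root of unity $z$, each gain is a linear form in the $k^2$ quantities $z_l=z^{(m+2)^l}$. For generic taps these $k^2$ forms are linearly independent. Distinct monomials of degree $m+1$ in the gains are therefore linearly independent as polynomials in the $z_l$. They remain so as polynomials in $z$, because distinct monomials of degree $m+1$ in the $z_l$ are distinct powers of $z$.

Consequently $\prod_p\det\Phi_p$ is a non-zero polynomial in the $L_0$ frequencies of the group. Its degree in each of them is at most some number $R$ that does not depend on $n$. Such a polynomial cannot vanish on the $L_0$th power of a set with more than $R$ elements, and it does vanish when two frequencies coincide. So any $R+1$ subcarriers contain a good group. By removing good groups one at a time we cover all but at most $R$ subcarriers, and \eqref{e:rate} completes the proof.
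\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

For vector space strategies, the gap between the factor of two in \cite{BCT14} and the linear growth in \cite{CJ08} cannot be closed by long blocks, by many subcarriers or by many antennas. Linear growth requires a number of taps that is exponential in $(KM)^2$, and this is also what the scheme of Cadambe and Jafar needs.

The main open problem is the term $M\sqrt K$. It is the natural limit of a second moment argument such as Proposition~\ref{p:spectral}, and we do not know how far it is from the truth, even for a constant MIMO channel with symbol extensions. It would also be interesting to know the least number of parameters for which some channel model supports linear growth. For single antennas, Theorem~\ref{t:general} and Proposition~\ref{p:sparse} place it between the orders $\sqrt K$ and $K^2$. Finally, our constructions need the channel matrices to be simultaneously diagonal, and we do not know whether $\sqrt{\log L}$ is achievable when delay and Doppler spread are both present.

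\appendix[Proof of Lemma~\ref{l:weights}]

By a \emph{frame of size $p$} we mean a $KM\times p$ matrix whose columns form an adapted orthonormal family. Let
\begin{align*}
\phi(p)&=p\log(e+eK/p),\\
m(p,p')&=pp'/M+\phi(p)+\phi(p').
\end{align*}
The function $\phi$ is increasing and satisfies $\phi(p)\ge p$. We define $\kappa(A)$ to be the least number $\kappa$ such that
\begin{equation}\label{e:kappa}
\|A\|^2\le\kappa K\quad\text{and}\quad\|R^\dagger AR'\|_F^2\le\kappa\,m(p,p')
\end{equation}
for all $1\le p,p'\le KM$ and all frames $R$ and $R'$ of sizes $p$ and $p'$. The frames form a compact set, so $\kappa$ is continuous.

We first bound $\E\,\kappa(A)$. Fix $p$ and $p'$, and write $m=m(p,p')$. After a permutation of its columns, a frame of size $p$ is block diagonal with blocks of sizes $M\times p_i$, where $\sum_ip_i=p$. The number of choices for $(p_1,\dots,p_K)$ is at most $\binom{K+p}p\le e^{\phi(p)}$. For each choice, these block diagonal matrices form a space of dimension $Mp$, and the frames lie in its unit ball for the operator norm. Now
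\begin{equation*}
\|R^\dagger AR'\|_F=\sup_{\|F\|_F\le1}\big|\langle RFR'^\dagger,A\rangle\big| ,
\end{equation*}
and $\|RFR'^\dagger\|_F\le1$ when $R$, $F$ and $R'$ lie in their unit balls. Passing to nets for these three arguments leaves at most
\begin{equation*}
\exp\big(6(Mp+Mp'+pp')+\phi(p)+\phi(p')\big)\le e^{7Mm}
\end{equation*}
triples in all. By \eqref{e:tail}, for $u\ge56$ the probability that $\|R^\dagger AR'\|_F^2>um$ for some frames of these sizes is at most
\begin{equation*}
e^{7Mm-Mum/4}\le e^{-Mum/8}\le e^{-u(p+p')/8}.
\end{equation*}
The sum of this over all $p,p'\ge1$ is at most $2e^{-u/8}$. In the same way, nets for two unit vectors in $\C^{KM}$ show that for $u\ge96$,
\begin{equation*}
\PP\big(\|A\|^2>uK\big)\le e^{12KM-uKM/4}\le e^{-u/8}.
\end{equation*}
Thus $\PP(\kappa(A)>u)\le3e^{-u/8}$ for $u\ge96$, and $\E\,\kappa(A)\le C$.

The rest of the proof is deterministic. Write $\kappa=\kappa(A)$, and put $\theta(x)=\min\{x,1/x\}^{1/4}$. Let $R$ and $R'$ be frames of sizes at most $p$ and $p'$, and let $\rho=\max\{p/p',p'/p\}$. We claim that
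\begin{equation}\label{e:discrepancy}
\|R^\dagger AR'\|_F^2\le C\kappa\Big(\frac{pp'}M+\sqrt{Kpp'}\;\theta(\rho/K)\Big).
\end{equation}
By symmetry we may assume $p\ge p'$. If $\rho\ge K$, the first inequality in \eqref{e:kappa} gives
\begin{equation*}
\|R^\dagger AR'\|_F^2\le\kappa Kp'=\kappa\sqrt{Kpp'}\,\sqrt{K/\rho},
\end{equation*}
which is enough. If $\rho\le K$, we use the second inequality in \eqref{e:kappa}. Since $p\ge\rho$,
\begin{equation*}
\phi(p')\le\phi(p)\le\sqrt{Kpp'}\,\sqrt{\rho/K}\,\log(e+eK/\rho),
\end{equation*}
and $\sqrt x\,\log(e+e/x)\le Cx^{1/4}$ for $0<x\le1$. This proves \eqref{e:discrepancy}.

Now reorder the bases so that $\sigma_k$ and $\sigma'_l$ are non-increasing. For integers $s\ge0$ with $2^s\le KM$, put $\eta_s=2^{s/2}\sigma_{2^s}$ and $\eta'_s=2^{s/2}\sigma'_{2^s}$. By monotonicity, $\sum_s\eta_s^2\le2$ and $\sum_s\eta_s'^2\le2$. Consider the terms of the sum in the lemma with $2^s\le k<2^{s+1}$ and $2^t\le l<2^{t+1}$. The vectors $x_k$ and $y_l$ in these ranges form frames of sizes at most $2^s$ and $2^t$, and $\sigma_k\sigma'_l$ is at most $v=\eta_s\eta'_t\,2^{-(s+t)/2}$. As $\psi$ is increasing, \eqref{e:discrepancy} bounds the sum of these terms by
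\begin{equation*}
C\kappa\,\psi(v)\Big(\frac{2^{s+t}}M+\sqrt K\,2^{(s+t)/2}\,\theta\big(2^{|s-t|}/K\big)\Big).
\end{equation*}
We use $\psi(v)\le v^2/\tau=M\sqrt K\,v^2$ on the first part and $\psi(v)\le v$ on the second. This gives the bound
\begin{equation*}
C\kappa\sqrt K\,\Big(\eta_s^2\eta_t'^2+\eta_s\eta'_t\,\theta\big(2^{|s-t|}/K\big)\Big).
\end{equation*}
The sum of $\eta_s^2\eta_t'^2$ over $s$ and $t$ is at most $4$. The sum of $\theta(2^{|h|}/K)$ over all integers $h$ is bounded by an absolute constant, because its terms decay geometrically away from $|h|=\log_2K$. For each $h$, the Cauchy--Schwarz inequality gives $\sum_{s-t=h}\eta_s\eta'_t\le2$. The total is therefore at most $C\kappa\sqrt K$, as required.

\end{document}
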